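\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\CH{\mathrm{CH}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Sym{\mathrm{Sym}}
\def\RH{\mathcal{RH}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}

\title{A Short Computation of the Integral Chow Ring\\ of the Stack $\RH_g^{(g+1)/2}$ of Hyperelliptic Prym Pairs}
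\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $g$, Cela and Landi gave presentations of the integral Chow rings of two stacks: the stack of unordered pairs of disjoint reduced divisors of degree $g+1$ on a smooth rational curve, and the component $\RH_g^{(g+1)/2}$ of the stack of hyperelliptic Prym pairs. We compute both rings, for every odd $g\geq3$, by a short argument without Chow envelopes. Two exact sequences on the universal conic give the relations, and explicit pairs of symmetric binary forms show that there are no others. The original presentations turn out to need two corrections: one listed relation is false unless $g\equiv7\pmod 8$, and one relation is missing when $g\equiv 3\pmod 4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the integral Chow ring of the stack of hyperelliptic curves of odd genus with a point of order two that divides the Weierstrass points into two equal halves.

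Integral Chow rings of quotient stacks were defined by Edidin and Graham \cite{EG98}. For the stack $\cH_g$ of hyperelliptic curves, the ring was found by Vistoli in genus two \cite{Vis98}, by Edidin and Fulghesu in even genus \cite{EF09}, and by Di Lorenzo in odd genus \cite{DL21}, following work of Fulghesu and Viviani \cite{FV11}. Prym pairs were treated by Cela and Iribar L\'opez in genus two \cite{CIL}, and by Cela and Landi over the hyperelliptic locus in every genus \cite{CLI,CLII,CLIII}. These computations remove a discriminant from a space of binary forms and determine the classes supported on it by means of a Chow envelope.

The component considered here is the topic of \cite{CLII}, which is the only earlier computation known to us. There the envelope consists of three families of maps. Controlling their pushforwards requires $\GL_3$-counterparts, the Chow groups of several auxiliary classifying stacks, and many results of \cite{CLI,DL21}.

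We work on the moduli stack itself and compute no pushforward from the discriminant. We first obtain relations from the Whitney formula, and then show that they are complete by pulling back to simpler stacks. Testing classes on automorphism groups goes back to Mumford \cite{Mum65}, the use of elementary abelian subgroups is inspired by Quillen \cite{Qui71}, and test families appear in Larson's computation for $\overline{\mathcal M}_2$ \cite{Lar21}. The closest precedent for our strategy is Zeng's recent computation of $K_0(\cH_g)$ \cite{Zen26}, where restriction to stabilizers of binary forms also replaces an envelope. In our case the Chow ring modulo $2$ can have nilpotents, and we detect them with a family built from a norm form.

The main theorems of \cite{CLII}, Theorems 1.6 and 1.7 in the arXiv version, are not correct as stated. What we prove is their corrected form, with the same generators and for the whole range of genera and characteristics. Proposition \ref{prop: comparison} gives the exact discrepancy.

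\subsection{Main definitions}

Throughout, $g\geq3$ is odd and $n=(g+1)/2$, so that $g=2n-1$.

The stack $\RH_g$ of hyperelliptic Prym pairs is the finite \'etale cover of $\cH_g$ formed by the points of order two in the relative Picard scheme. This is the rigidified stack used in \cite{CLII}; see \cite[Proposition 11]{CIL}. Its open and closed substack $\RH_g^n$ consists of the classes $n\cdot g^1_2-e$, where $e$ is a sum of $2n$ distinct Weierstrass points.

We write $\cD_d$ for the stack of smooth proper curves of genus zero with an \'etale divisor of degree $d$. We write $\cD=\cD_{g+1,g+1}$ for the stack of such curves with an ordered pair of disjoint \'etale divisors of degree $g+1$. Exchanging the divisors gives a $\mu_2$-action and an \'etale double cover
\[
\psi:\cD\longrightarrow\cU:=[\cD_{g+1,g+1}/\mu_2].
\]

\subsection{Statements of the main results}

\subsubsection{Presentations of $\cU$ and $\RH_g^n$}

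\begin{notation}
We keep the symbols of \cite{CLII}. The group of monomial matrices in $\GL_2$ is $G=\Gm^2\rtimes\mu_2$. Its standard representation is $V$, and $\Gamma$ is the sign character of its quotient $\mu_2$. For $j\geq0$, the space $W_j$ of binary forms of degree $2j$ carries the $\PGL_2$-action $[M]\cdot f=\det(M)^j f\circ M^{-1}$. The standard character of $\Gm$, or of $\mu_d$, is $\chi$. We set
\[
\beta_i=c_i(V),\qquad\gamma=c_1(\Gamma),\qquad c_i=c_i(W_1),\qquad t=c_1(\chi),
\]
and we omit pullbacks from the notation.
\end{notation}

A point of $V^\vee\otimes W_n$ is a pair of forms $(f_1,f_2)$. Let $\Delta$ be the locus where $f_1f_2$ is zero or has a multiple root. The next statement is due to Cela and Landi \cite{CLII}; its short proof is included in \S\ref{sec: presentations}.

\begin{proposition}\label{prop: presentations}
There is an isomorphism $\cU\cong[(V^\vee\otimes W_n\smallsetminus\Delta)/G\times\PGL_2]$, and $\RH_g^n$ is the gerbe of square roots of the line bundle $\det V\otimes\Gamma$ on $\cU$.
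\end{proposition}

\subsubsection{The Chow rings of $\cU$ and $\RH_g^n$}

\begin{notation}
If $n$ is even, let $N$ be the largest power of $2$ dividing $n/2=(g+1)/4$. Put
\[
\delta=\beta_1+\gamma,\qquad p=\beta_1^3+\beta_1c_2+c_3,\qquad
r=\begin{cases}p&\text{if $n$ is odd},\\(\gamma p)^N&\text{if $n$ is even}.\end{cases}
\]
\end{notation}

\begin{theorem}\label{thm: U}
For every odd $g\geq3$,
\[
\CH^*([\cD_{g+1,g+1}/\mu_2])=\frac{\Z[\beta_1,\gamma,c_2,c_3]}{(2\beta_1,\ 2\gamma,\ 2c_3,\ 2g(g+1)c_2,\ \gamma\delta,\ \delta p,\ r)}.
\]
In this ring, $\beta_2=n^2c_2+n\beta_1^2$.
\end{theorem}

\begin{theorem}\label{thm: RH}
For every odd $g\geq3$ we have $\CH^*(\RH_g^n)=\CH^*(\cU)[t]/(2t-\beta_1-\gamma)$, where $t$ is the class of the universal square root. Explicitly, this ring is
\[
\frac{\Z[t,\gamma,c_2]}{(4t,\ 2\gamma,\ 2g(g+1)c_2)}\qquad\text{if }g\equiv1\pmod4,
\]
and
\[
\frac{\Z[t,\gamma,c_2,c_3]}{\big(4t,\ 2\gamma,\ 2c_3,\ 2g(g+1)c_2,\ (\gamma^4+c_2\gamma^2+c_3\gamma)^N\big)}\qquad\text{if }g\equiv3\pmod4.
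\]
\end{theorem}

Both theorems are proved in \S\ref{sec: computation}.

\subsubsection{Relation with the earlier presentation}

In \cite[Theorem 1.6]{CLII}, the ideal of relations of $\CH^*(\cU)$ in $\Z[\beta_1,\beta_2,\gamma,c_2,c_3]$ is stated to be $I_0+(\omega)$. Here
\[
\omega=\beta_2^2+\tfrac{g^2-1}{2}\beta_2c_2+n^2(n-1)^2c_2^2+n\beta_1c_3
\]
is the last relation listed there, and $I_0$ is generated by the others, which are recalled in \S\ref{sec: comparison}. For $\RH_g^n$, \cite[Theorem 1.7]{CLII} adjoins $t$ and the relation $2t-\delta$.

\begin{proposition}\label{prop: comparison}
\leavevmode
\begin{enumerate}
\item[(i)] The ideal of relations of $\CH^*(\cU)$ is $I_0$ if $g\equiv1\pmod4$, and $I_0+((\gamma p)^N)$ if $g\equiv3\pmod 4$. Replacing the coefficient $\frac{g^2-1}2$ in $\omega$ by $-\frac{g^2+1}2$ gives an element of $I_0$.
\item[(ii)] If $g\not\equiv7\pmod8$, then $\omega$ is nonzero on both $\cU$ and $\RH_g^n$.
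\item[(iii)] If $g\equiv3\pmod4$, then $(\gamma p)^N$ is not in the ideal generated by $I_0$, $\omega$ and $2t-\delta$.
\end{enumerate}
\end{proposition}

\subsection*{Convention}

The ground field $k$ is algebraically closed, and its characteristic does not divide $g(g+1)$. This covers the fields of characteristic $0$ or greater than $2g+2$ allowed in \cite{CLII}. We freely use excision, homotopy invariance, and the projective and Grassmann bundle formulas for equivariant Chow groups \cite{EG98}.

\section{Proof of the presentations of $\cU$ and $\RH_g^n$}\label{sec: presentations}

\begin{proof}[Proof of Proposition \ref{prop: presentations}]
The stack of smooth genus zero curves is $B\PGL_2$. Hence $\cU=[\Omega/\mu_2\times\PGL_2]$, where $\Omega\subset\P(W_n)^2$ is the open set of pairs of disjoint reduced divisors. The map $V^\vee\otimes W_n\smallsetminus\Delta\to\Omega$ is a torsor under the normal subgroup $\Gm^2\subset G$, which gives the first assertion.

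Let $e,e'$ be sums of $2n$ distinct Weierstrass points on a hyperelliptic curve. Classically, $n\cdot g^1_2-e$ has order two, and it equals $n\cdot g^1_2-e'$ exactly when $e'$ is $e$ or its complement; see \cite[Lemma 4.3]{Ver13} and \cite[\S1.2]{CLI}. Applied \'etale locally, the rule $e\mapsto n\cdot g_2^1-e$ therefore defines a map
\[
\cU\times_{\cD_{2g+2}}\cH_g\longrightarrow\RH_g^n
\]
of finite \'etale covers of $\cH_g$. It is bijective on geometric fibers, so it is an isomorphism.

By \cite[Theorem 4.1 and Corollary 4.7]{AV04}, for odd $g$ the stack $\cH_g$ is the quotient by $\Gm\times\PGL_2$ of the set of squarefree forms in $\chi^{-2}\otimes W_{g+1}$. In other words, it is the gerbe of square roots of $\cO(-1)$ on $\cD_{2g+2}\subset[\P(W_{g+1})/\PGL_2]$. The pullback of $\cO(-1)$ to $\cU$ is the line spanned by $f_1f_2$. It corresponds to the character of $G$ given by the product of the two nonzero entries, which is $\det V\otimes\Gamma$.
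\end{proof}

\section{Auxiliary computations}

\subsection{Root gerbes and classifying stacks}

The following formula is known; see for instance \cite[Proposition 3.5]{CLI}.

\begin{lemma}\label{lem: root}
Let $L$ be a line bundle on a smooth quotient stack $\cX$. The gerbe of $d$-th roots of $L$ has Chow ring $\CH^*(\cX)[t]/(dt-c_1(L))$. In particular, $\CH^*(\cX\times B\mu_d)=\CH^*(\cX)[t]/(dt)$.
\end{lemma}

\begin{proof}
The gerbe is the complement of the zero section in the line bundle $L^{-1}\otimes\chi^d$ over $\cX\times B\Gm$. The Chow ring of this product is $\CH^*(\cX)[t]$, and excision gives the result.
\end{proof}

The only other classifying stack whose Chow ring we need is that of $\PGL_2\cong\mathrm{SO}_3$. By \cite{Pan98,MV06},
\begin{equation}\label{eq: BPGL2}
\CH^*(B\PGL_2)=\Z[c_2,c_3]/(2c_3).
\end{equation}

\begin{lemma}\label{lem: generators}
The ring $\CH^*(B(G\times\PGL_2))$ is generated by $\beta_1,\beta_2,\gamma,c_2,c_3$, and these classes satisfy $2\gamma=2c_3=\gamma\delta=0$.
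\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $V$. The point $[e_1e_2]\in\P(\Sym^2V)$ has open $\GL_2$-orbit and stabilizer $G$. So $B(G\times\PGL_2)$ is open in a projective bundle over $B(\GL_2\times\PGL_2)$. The base has Chow ring $\CH^*(B\PGL_2)[\beta_1,\beta_2]$, and $\cO(-1)$ restricts to $\det V\otimes\Gamma$. This proves generation. The relations follow from $\Gamma^2\cong\cO$, from \eqref{eq: BPGL2}, and from taking second Chern classes in $V\otimes\Gamma\cong V$; compare \cite[Theorem 5.2]{Lar21}.
\end{proof}

\subsection{Chern classes of the representations $W_j$}

Let $K\cong\mu_2^2$ be the subgroup of $\PGL_2$ generated by $(X,Y)\mapsto(-X,Y)$ and $(X,Y)\mapsto(Y,X)$. By Lemma \ref{lem: root}, $\CH^*(BK)/2=\F_2[u,v]$. We identify the four characters of $K$ with their first Chern classes $0,u,v,u+v$, and we take $u$ to be the nontrivial character that is trivial on the first generator. Put
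\[
\Phi(z)=z^4+c_2z^2+c_3z.
\]
Then $\Phi(\beta_1)=\beta_1p$, and $\Phi$ is additive modulo $2$. Total Chern classes are inverted as formal series.

\begin{lemma}\label{lem: W}
\leavevmode
\begin{enumerate}
\item[(i)] For $j\geq1$ we have $c_1(W_j)=0$ and $c_2(W_j)-c_2(W_{j-1})=j^2c_2$.
\item[(ii)] In the representation ring of $K$ we have $W_j=\lceil j/2\rceil\,\mathrm{reg}+(-1)^j$, where $\mathrm{reg}$ is the regular representation. Restriction to $K$ embeds $\F_2[c_2,c_3]$ in $\F_2[u,v]$, and sends $\Phi(z)$ to $z(z+u)(z+v)(z+u+v)$.
\item[(iii)] For a line bundle $L$ with $c_1(L)=z$,
\[
c(L\otimes W_j)\equiv c(L\otimes W_j^\vee)\equiv\big(\Phi(1)+\Phi(z)\big)^{\lceil j/2\rceil}(1+z)^{(-1)^j}\pmod 2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $\Gm=\{[\mathrm{diag}(a,1)]\}$ has weights $-j,\dots,j$ on $W_j$. Thus $c(W_j)$ restricts to $\prod_{i=1}^j(1-i^2t^2)$. By \eqref{eq: BPGL2}, restriction to this torus is injective in degrees at most $2$, which proves (i).

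Each nontrivial element of $K$ is conjugate in $\PGL_2$ to $[\mathrm{diag}(-1,1)]$, so its two eigenspaces on $W_j\oplus W_{j-1}$ both have dimension $2j$. Hence $W_j+W_{j-1}=j\,\mathrm{reg}$, and the first claim of (ii) follows by induction. The case $j=1$ gives the factorization of $\Phi$. It shows that $u$ and $v$ are integral over the image of $\F_2[c_2,c_3]$, so the images of $c_2$ and $c_3$ are algebraically independent.

It suffices to prove (iii) on $B(\Gm\times\PGL_2)$, and by (ii) we may restrict further to $B(\Gm\times K)$. There $W_j^\vee\cong W_j$ and $c(L\otimes\mathrm{reg})\equiv\Phi(1+z)\equiv\Phi(1)+\Phi(z)$, so the formula follows from (ii).
\end{proof}

\subsection{The complement of a norm hypersurface}

The next lemma is needed only for even $n$. Its parity argument is the one familiar from anisotropic quadrics.

\begin{lemma}\label{lem: norm}
Let $E/F$ be an extension of fields of characteristic different from $2$, whose degree $N$ is a power of $2$. Let $Z\subset\A^N_F$ be the zero locus of its norm form. Let $\mu_2$ act on $\A_F^N$ by scalars, and let $Z'$ be an invariant closed subset not containing the origin. Then
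\[
\cY=[(\A_F^N\smallsetminus(Z\cup Z'))/\mu_2]\qquad\text{has}\qquad\CH^*(\cY)/2=\F_2[\epsilon]/(\epsilon^N),
\]
where $\epsilon$ is the first Chern class of the sign character.
\end{lemma}

\begin{proof}
Restriction to the origin is an isomorphism $\CH^*_{\mu_2}(\A_F^N)\to\CH^*_{\mu_2}(\operatorname{Spec}F)$, and it kills the classes supported on $Z'$. These classes are therefore zero. By excision we may assume that $Z'$ is empty.

Now $\cY$ is the complement of the zero section of $\cO(-2)$ over $\P_F^{N-1}\smallsetminus\P(Z)$, and $\epsilon$ is the pullback of the hyperplane class. Hence
\[
\CH^*(\cY)/2=\CH^*(\P_F^{N-1}\smallsetminus\P(Z))/2.
\]
If $F'/F$ has odd degree, then $E\otimes_FF'$ is a field, so the norm form has no nontrivial zero over $F'$. Thus every closed point of $\P(Z)$ has even degree. The degree of a subvariety of $\P(Z)$ is the degree of a zero-cycle on it, so it is also even. Removing $\P(Z)$ therefore does not change $\CH^*(\P_F^{N-1})/2=\F_2[\epsilon]/(\epsilon^N)$.
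\end{proof}

\section{Computation of $\CH^*(\cU)$ and $\CH^*(\RH_g^n)$}\label{sec: computation}

We first find the relations in degrees one and two. Two cyclic groups then reduce Theorem \ref{thm: U} to a statement modulo $2$, whose two inclusions are proved in \S\ref{subsec: relations} and \S\ref{subsec: complete}.

\subsection{Generators and first relations}

By Proposition \ref{prop: presentations}, the stack $\cU$ is open in a vector bundle over $B(G\times\PGL_2)$. Hence the classes of Lemma \ref{lem: generators} generate $\CH^*(\cU)$.

Let $\pi:\cP\to\cU$ be the universal genus zero curve, $T$ its relative tangent bundle, and $\tau=c_1(T)$. For $j\geq0$ we have $\pi_*T^j=W_j$, and $R^1\pi_*T^{-j-1}=W_j^\vee$ by duality. The filtration of $\pi^*W_1$ by order of vanishing has quotients $T,\cO,T^{-1}$. Consequently
\begin{equation}\label{eq: tau}
\tau^2=-c_2,\qquad\pi_*1=0,\qquad\pi_*\tau=2,\qquad\pi_*\tau^2=0.
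\end{equation}

Since $f_1$ and $f_2$ have no common root, evaluation gives an exact sequence
\[
0\longrightarrow\det V\otimes T^{-n}\longrightarrow V\longrightarrow T^n\longrightarrow0
\]
on $\cP$. Its direct image is the exact sequence
\begin{equation}\label{eq: pencil}
0\longrightarrow V\longrightarrow W_n\longrightarrow\det V\otimes W_{n-1}^\vee\longrightarrow0.
\end{equation}

On $\cD$ the bundle $V$ splits. Let $L$ be the summand spanned by $f_1$, and put $x=c_1(L)$. We have $\psi_*L=V$ and $\psi_*\cO=\cO\oplus\Gamma$, so the norm of $L$ is $\det V\otimes\Gamma$. This gives
\begin{equation}\label{eq: x}
x^2-\beta_1x+\beta_2=0,\qquad\psi_*1=2,\qquad\psi_*x=\delta,
\end{equation}
as in \cite[Lemma 7.3]{Lar21}.

On $\cP\times_\cU\cD$, let $J$ be the bundle of relative first-order jets of sections of $T^n$. The form $f_1$ has no double root, so its jet vanishes nowhere. Thus $J$ has the two filtrations
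\begin{equation}\label{eq: jet}
0\to T^{n-1}\to J\to T^n\to0,\qquad0\to L\to J\to L^{-1}\otimes T^{g}\to0.
\end{equation}

\begin{lemma}\label{lem: first relations}
In $\CH^*(\cU)$ we have $2\beta_1=0$, $\ \beta_2=n^2c_2+n\beta_1^2$, and $4ngc_2=0$.
\end{lemma}

\begin{proof}
The bundle $W_{n-1}$ has rank $g$, and $g+\binom g2=ng$. By Lemma \ref{lem: W}(i), the first two Chern classes of \eqref{eq: pencil} give
\begin{equation}\label{eq: low pencil}
2n\beta_1=0,\qquad\beta_2+ng\beta_1^2=n^2c_2.
\end{equation}
Computing $c_2(J)$ from both sequences in \eqref{eq: jet} gives $x^2-gx\tau=n(n-1)c_2$. Push this identity, and its product with $\tau$, forward to $\cD$. By \eqref{eq: tau},
\begin{equation}\label{eq: low jet}
2gx=0,\qquad2x^2=2n(n-1)c_2.
\end{equation}
These two relations also appear in \cite[Theorem 1.17]{CLI}.

Applying $\psi_*$ to the first yields $2g\beta_1=0$. As $2n-g=1$, we get $2\beta_1=0$ from \eqref{eq: low pencil}, and the formula for $\beta_2$ follows. Now \eqref{eq: x} gives $2x^2=-2\beta_2=-2n^2c_2$. Comparing with \eqref{eq: low jet}, we find $2ngc_2=0$ on $\cD$. Applying $\psi_*$ gives $4ngc_2=0$ on $\cU$.
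\end{proof}

Note that $4ng=2g(g+1)$. We have obtained a surjection
\[
\Lambda:=\frac{\Z[\beta_1,\gamma,c_2,c_3]}{(2\beta_1,\ 2\gamma,\ 2c_3,\ 4ngc_2)}\longrightarrow\CH^*(\cU).
\]

\begin{notation}
Let $\fa$ be the kernel of this map, and let $\fb=(\gamma\delta,\delta p,r)\subset\Lambda$. Write $\bar\fa$ and $\bar\fb$ for their images in the polynomial ring
\[
\Lambda/2=\F_2[\beta_1,\gamma,c_2,c_3]=\F_2[\gamma,\delta,c_2,p].
\]
Thus $\bar\fa$ is the kernel of $\Lambda/2\to\CH^*(\cU)/2$, and our goal is to prove $\fa=\fb$.
\end{notation}

\subsection{Reduction modulo $2$}

Suppose that $(f_1,f_2)\notin\Delta$ and that a finite subgroup $H\subset\PGL_2$ permutes the lines $kf_1$ and $kf_2$. This defines a map $BH\to\cU$. Under it, $V$ pulls back to the subrepresentation $\langle f_1,f_2\rangle$ of $W_n$, and $\Gamma$ pulls back to the sign of the permutation.

\begin{lemma}\label{lem: reduction}
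If $\bar\fa=\bar\fb$, then $\fa=\fb$.
\end{lemma}

\begin{proof}
Use the following pairs and subgroups of the diagonal torus:
\[
\big(X^{2n}+Y^{2n},\ X^{2n}-Y^{2n}\big)\ \text{ with }\mu_{4n},\qquad
\big(X(X^g+Y^g),\ Y(X^g-Y^g)\big)\ \text{ with }\mu_g.
\]
In both cases $V$ has weights $\pm n$, and $W_1$ has weights $0,\pm1$. So the composite
\[
\mathrm{res}:\Lambda\longrightarrow\CH^*(\cU)\longrightarrow\Z[t]/(4nt)\times\Z[t]/(gt)
\]
kills $\beta_1$ and $c_3$, and sends $c_2$ to $(-t^2,-t^2)$. Since $4n$ and $g$ are coprime, $\mathrm{res}$ is injective on the subring $\Z[c_2]/(4ngc_2)$, which contains $2\Lambda$.

On the other hand, $\mathrm{res}$ kills $\fa$. It also kills $\fb$, because $\gamma\delta\in\fa$ and $\mathrm{res}(p)=0$. Hence $(\fa+\fb)\cap2\Lambda=0$. An element of $\fa$ and an element of $\fb$ that agree modulo $2$ are therefore equal.
\end{proof}

\subsection{The relations modulo $2$}\label{subsec: relations}

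\begin{proposition}\label{prop: relations}
We have $\bar\fb\subseteq\bar\fa$.
\end{proposition}

\begin{proof}
All equalities in this proof are modulo $2$. We already know that $\gamma\delta=0$.

\emph{Case (a): $n$ is odd.} Here $\beta_2=c_2+\beta_1^2$. By \eqref{eq: pencil} and Lemma \ref{lem: W}(iii),
\[
\Phi(1)^{(n+1)/2}=(1+\beta_1+\beta_2)(1+\beta_1)\big(\Phi(1)+\Phi(\beta_1)\big)^{(n-1)/2}.
\]
The class $\Phi(\beta_1)$ has degree $4$. So $\Phi(1)=1+c_2+c_3$ agrees with $(1+\beta_1+\beta_2)(1+\beta_1)$ up to degree $3$. In degree $3$ this reads $c_3=\beta_1\beta_2$, that is, $p=0$.

\emph{Case (b): $n$ is even.} Here $\beta_2=0$. Tensor both sequences in \eqref{eq: jet} with $T$ and push them forward to $\cD$. The higher direct images vanish, so
\[
c(W_n)\,c(W_{n+1})=c(L\otimes W_1)\,c(L^{-1}\otimes W_{2n}).
\]
By Lemma \ref{lem: W}(iii), this says that $\Phi(1)^{n+1}=(\Phi(1)+\Phi(x))^{n+1}$. As $n+1$ is odd, the part of degree $4$ gives $\Phi(x)=0$. By \eqref{eq: x} we have $x^2=\beta_1x$, so $\Phi(x)=xp$. Applying $\psi_*$ gives $\delta p=0$.

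Next, $c(V)=1+\beta_1$, so \eqref{eq: pencil} gives $\Phi(1)^{n/2}=(\Phi(1)+\Phi(\beta_1))^{n/2}$. Write $n/2=mN$ with $m$ odd. Then
\[
\Big(1+\Phi(\beta_1)^N\,\Phi(1)^{-N}\Big)^m=1.
\]
The part of degree $4N$ is $\Phi(\beta_1)^N=0$. Since $\Phi(\beta_1)=\beta_1p=\gamma p$, this is the relation $r=0$.
\end{proof}

\subsection{Completeness of the relations}\label{subsec: complete}

In $\F_2[\gamma,\delta,c_2,p]$ we have $r\in(\gamma,p)$, and therefore
\begin{equation}\label{eq: intersection}
(\gamma,p)\cap(\delta,r)=\big((\gamma,p)\cap(\delta)\big)+(r)=\bar\fb.
\end{equation}
We show that $\bar\fa$ lies in each of the two ideals on the left.

\begin{lemma}\label{lem: Klein}
We have $\bar\fa\subseteq(\gamma,p)$ and $\bar\fa\subseteq(\delta,p)$.
\end{lemma}

\begin{proof}
The two pairs $X^{2n}\pm Y^{2n}$ and $X^{2n}\pm\sqrt{-1}\,Y^{2n}$ define two maps $BK\to\cU$. For both, $V$ pulls back to $\langle X^{2n},Y^{2n}\rangle$, whose determinant is $u$. So $\beta_1\mapsto u$. Since $\beta_1p\mapsto\Phi(u)=0$ in the domain $\F_2[u,v]$, also $p\mapsto0$.

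The group $K$ preserves each line of the first pair, so there $(\gamma,\delta)\mapsto(0,u)$. It permutes the lines of the second pair through $u$, so there $(\gamma,\delta)\mapsto(u,0)$. Finally, $c_2\mapsto u^2+uv+v^2$, which is algebraically independent of $u$. The two maps $\Lambda/2\to\F_2[u,v]$ thus have kernels $(\gamma,p)$ and $(\delta,p)$, and both kill $\bar\fa$.
\end{proof}

For odd $n$ nothing more is needed. For even $n$ we use one family for each character of $K$.

\begin{lemma}\label{lem: family}
If $n$ is even, then $\bar\fa\subseteq(\delta,(\gamma p)^N)$.
\end{lemma}

\begin{proof}
Write $n=2mN$, and let $F=k(s)$ with $s$ an indeterminate. The forms $Q_1=(X^2+Y^2)^{2m}$ and $Q_2=(XY)^{2m}$ in $W_{2m}$ are $K$-invariant, being even powers of eigenvectors in $W_1$. Fix a character $\lambda$ of $K$. By Lemma \ref{lem: W}(ii), there is a nonzero form $e_\lambda\in W_{2m}$, with coefficients in $k$, on which $K$ acts by $\lambda$. For $a=(a_0,\dots,a_{N-1})\in\A_F^N$ consider the forms of degree $2n$
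\[
f=Q_1^N-sQ_2^N,\qquad h_a=e_\lambda\sum_{i=0}^{N-1}a_iQ_1^iQ_2^{N-1-i}.
\]

We determine when $(f+h_a,f-h_a)$ lies in $\Delta$. Over $\overline F$ we have
\[
f=\prod_{\zeta^n=s}(X^2-\zeta XY+Y^2).
\]
So $f$ has $2n$ distinct roots. None is defined over $k$, and hence none is a root of $e_\lambda Q_2$. The values of $Q_1/Q_2$ at these roots are exactly the $N$-th roots of $s$. It follows that $f+h_a$ and $f-h_a$ share a root if and only if
\[
\prod_{\sigma^N=s}\ \sum_{i=0}^{N-1}a_i\sigma^i=0.
\]
This is the norm hypersurface $Z$ of the degree $N$ extension $F(s^{1/N})/F$. Let $Z'$ be the closed set where the discriminant of $f+h_a$ or of $f-h_a$ vanishes. It is stable under $a\mapsto-a$, and it misses the origin because $f$ is squarefree.

We obtain a map $a\mapsto(f+h_a,f-h_a)$ from $\A_F^N\smallsetminus(Z\cup Z')$ to the complement of $\Delta$. Let $\mu_2$ act on the source by scalars, and let $K$ act trivially. Write $w:\mu_2\to G$ for the inclusion of the permutation matrices. Since $K$ fixes $f$ and multiplies $h_a$ by $\lambda$, our map is equivariant for
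\[
\mu_2\times K\longrightarrow G\times\PGL_2,\qquad(\nu,\kappa)\longmapsto\big(w(\nu\lambda(\kappa)),\kappa\big).
\]
It therefore defines $\cY\times BK\to\cU_F$, with $\cY$ as in Lemma \ref{lem: norm}. Extend scalars to $F$ and pull back. By Lemmas \ref{lem: root} and \ref{lem: norm}, we get a ring homomorphism
\[
\CH^*(\cU)/2\longrightarrow\F_2[\epsilon,u,v]/(\epsilon^N),\qquad\delta\longmapsto0,\quad\gamma\longmapsto\epsilon+\lambda,
\]
which on $c_2$ and $c_3$ is restriction to $K$.

Now let $\alpha\in\bar\fa$. Modulo $\delta$, it equals a polynomial $\alpha_0\in\F_2[c_2,c_3][\gamma]\subset\F_2[u,v][\gamma]$. The homomorphism above shows that $(\gamma+\lambda)^N$ divides $\alpha_0$. This holds for all four characters $\lambda$, so $\Phi(\gamma)^N$ divides $\alpha_0$ by Lemma \ref{lem: W}(ii). As $\Phi$ is monic, the quotient lies in $\F_2[c_2,c_3][\gamma]$. Since $\Phi(\gamma)\equiv\gamma p$ modulo $\delta$, the lemma follows.
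\end{proof}

\subsection{Conclusion of the computation}

\begin{proof}[Proof of Theorem \ref{thm: U}]
Lemmas \ref{lem: Klein} and \ref{lem: family} and Equation \eqref{eq: intersection} give $\bar\fa\subseteq\bar\fb$. Proposition \ref{prop: relations} gives the opposite inclusion. Hence $\fa=\fb$ by Lemma \ref{lem: reduction}. The formula for $\beta_2$ is part of Lemma \ref{lem: first relations}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: RH}]
The first assertion follows from Proposition \ref{prop: presentations} and Lemma \ref{lem: root}. Substitute $\beta_1=2t-\gamma$ in Theorem \ref{thm: U}. The relation $2\beta_1$ becomes $4t$, and $\gamma\delta=2t\gamma$ and $\delta p=2tp$ become redundant. For odd $n$, the relation $p$ eliminates $c_3$ and makes $2c_3$ redundant. For even $n$, we have $\gamma\beta_1=\gamma^2$, and hence $\gamma p=\gamma^4+c_2\gamma^2+c_3\gamma$.
\end{proof}

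\section{Comparison with the presentation of Cela and Landi}\label{sec: comparison}

In terms of $n$, $\delta$ and $p$, the generators of $I_0$ listed in \cite[Theorem 1.6]{CLII} are $2c_3$, $2\gamma$, $\gamma\delta$, $2\beta_1$ and
\begin{align*}
\rho_1&=4\beta_2+4n(n-1)c_2,&\rho_4&=2(\beta_2-n^2c_2),\\
\rho_2&=\delta p+2(\beta_2-n^2c_2)(\beta_2-(n-1)^2c_2),&\rho_5&=-g(\beta_2-n^2c_2)+n\beta_1^2,\\
\rho_3&=\delta\beta_2(\beta_1^2+\beta_2+c_2)-2\gamma\beta_2^2,&\rho_6&=\beta_1\beta_2+n^2c_3.
\end{align*}
The remaining relation is $\omega=(\beta_2+n(n-1)c_2)^2+n\beta_1c_3$.

\begin{proof}[Proof of Proposition \ref{prop: comparison}]
(i) Work modulo $(2\beta_1,2\gamma,2c_3)$, and put $\theta=\beta_2-n^2c_2-n\beta_1^2$. Then $\rho_4=2\theta$ and $\rho_5=-g\theta$, so these two elements generate $(\theta)$. Modulo $\theta$ as well,
\[
\rho_1=4ngc_2,\qquad\rho_2=\delta p,\qquad\rho_3=n(n+1)\,\delta\,(\beta_1^2+c_2)^2=0,\qquad\rho_6=np.
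\]
Therefore
\[
I_0=(2\beta_1,\ 2\gamma,\ 2c_3,\ 4ngc_2,\ \gamma\delta,\ \delta p,\ np,\ \theta).
\]
Since $2p\in(2\beta_1,2c_3)$, the first claim follows from Theorem \ref{thm: U}. Modulo $I_0$ we have
\[
\omega=n^2g^2c_2^2+n\beta_1^4+n\beta_1c_3=n^2g^2c_2^2+n\beta_1^2c_2=g^2\beta_2c_2.
\]
This proves the second claim, because $\frac{g^2-1}2-g^2=-\frac{g^2+1}2$.

(ii) By Theorems \ref{thm: U} and \ref{thm: RH}, setting $\beta_1,\gamma,c_3,t$ to zero maps both Chow rings onto $\Z[c_2]/(4ngc_2)$. The image of $\omega$ is $n^2g^2c_2^2$. It vanishes only if $4\mid n$, that is, only if $g\equiv7\pmod8$.

(iii) Consider the homomorphism from the polynomial ring to $\F_2[\gamma]$ that sends $\beta_1$ and $\gamma$ to $\gamma$, and sends $\beta_2,c_2,c_3,t$ to zero. For even $n$ it kills $I_0$, $\omega$ and $2t-\delta$. It sends $(\gamma p)^N$ to $\gamma^{4N}\neq0$.
\end{proof}

\begin{remark}
Both defects can be checked on $\cU$ without Theorem \ref{thm: U}. At the pair $X^{2n}\pm Y^{2n}$, the class $\omega$ restricts to $n^2g^2t^4\in\CH^4(B\mu_{4n})\cong\Z/4n$, which is nonzero unless $4\mid n$. Also, $W_n/V$ is a vector bundle of rank $2n-1$ on $\cU$, so the part of degree $2n$ of $c(W_n)/c(V)$ is a relation. The homomorphism used in (iii) sends it to $\gamma^{2n}$. For even $n$ it therefore lies outside $I_0+(\omega)$.
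\end{remark}

\begin{remark}
The corrected coefficient $-\frac{g^2+1}2$ agrees with the one obtained by specializing the last relation of \cite[Theorem 1.17]{CLI} to equal degrees. The missing relation appears to be lost in the proof of \cite[Lemma 4.18]{CLII}. There the preimage of each stratum of the discriminant under $(f_1,f_2)\mapsto f_1f_2$ is taken to be reduced, whereas already the discriminant of $f_1f_2$ contains the square of the resultant of $f_1$ and $f_2$.
\end{remark}

\end{document}
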